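\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\SLOCAL}{\ensuremath{\mathsf{SLOCAL}}\xspace}
\newcommand{\PSLOCAL}{\ensuremath{\mathsf{P}\text{-}\mathsf{SLOCAL}}\xspace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\lead}[1]{\par\medskip\noindent\textbf{#1}}

\title{On the Completeness of Local Splitting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local splitting asks for a red/blue coloring of one side of a bipartite graph
in which every node of the other side sees both colors. Ghaffari, Kuhn, and
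Maus [STOC '17] proved that for polylogarithmic degrees this problem is
\PSLOCAL-complete: an oracle for it turns every sequential local algorithm of
polylogarithmic locality into a deterministic distributed algorithm of
polylogarithmic time.

We give a short, self-contained proof of their theorem. Its core is a single
loop. The oracle repeatedly thins out a set of centers, and each node waits
until it finds a suitable distance at which it has \emph{no} center. These
distances, read as colors, form a network decomposition. The proof needs
neither the conflict-free and defective colorings of the original reduction,
nor the cluster-growing process of Rozho\v{n} and Ghaffari [STOC '20], from
which hardness also follows.
\end{abstract}

\section{Introduction \& Related Work}

In the \LOCAL model~\cite{Lin92}, the nodes of a network solve a graph problem
by exchanging messages with their neighbors in synchronous rounds. Many classic
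problems, such as maximal independent set and $(\Delta+1)$-coloring, become
easy if the nodes may instead decide one after another, each looking only at
its surroundings. Ghaffari, Kuhn, and Maus~\cite{GKM17} formalized such
algorithms in the \SLOCAL model and defined \PSLOCAL as the class of problems
that they solve with polylogarithmic locality. The main result of~\cite{GKM17}
is that a very modest rounding task, which coin flips solve without any
communication, is complete for this class. We give a simpler proof of this
result.

\subsection{Splitting Problems and Completeness Results}

\begin{definition}[\textbf{Weak and $\lambda$-Local Splitting}~\cite{GKM17}]
Let $B$ be a bipartite graph whose sides are a set $U$ of \emph{constraints}
and a set $W$ of \emph{variables}, and let $d(u)$ be the degree of $u$. A
red/blue coloring of $W$ is a \emph{weak local splitting} if every $u\in U$ has
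a neighbor of each color. It is a \emph{$\lambda$-local splitting} if every
$u\in U$ has at least $\lfloor\lambda d(u)\rfloor$ neighbors of each color.
\end{definition}

In both theorems below, $\delta$ and $\lambda$ are functions of the number $n$
of nodes of $B$.

\begin{theorem}\label{thm:weak}
Let $32\ln(2n)\le\delta\le\log^{O(1)}n$. Weak local splitting, restricted to
instances with $\delta/2<d(u)\le\delta$ for all $u\in U$, is \PSLOCAL-complete.
\end{theorem}

\begin{theorem}\label{thm:lambda}
Fix $0<\eps<1/2$. Let $\eps^{-2}\ln(2n)\le\delta\le\log^{O(1)}n$ and
$1/\log^{O(1)}n\le\lambda\le 1/2-\eps$. Then $\lambda$-local splitting,
restricted to instances with $d(u)\ge\delta$ for all $u\in U$, is
\PSLOCAL-complete.
\end{theorem}

These statements contain the two splitting theorems of~\cite{GKM17}
(Theorems~1.4 and~1.3 of the arXiv version), which take $\delta\ge c\ln^2n$ for
a large constant $c$ and $\lambda=1/\poly\log n$. That logarithmic degrees
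suffice is known from~\cite{GHK18} and \cite[Lemma~3.1]{BGKMU19}. Our
contribution is the proof of hardness.

\subsection{Earlier Proofs and Related Techniques}

\lead{The Original Reduction:}
The proof in~\cite{GKM17} builds a network decomposition~\cite{AGLP89} by
giving each node a center that is \emph{unique} of its color in a ball around
the node. Uniqueness is the expensive part. Splitting only shrinks a set to
polylogarithmic size, so a second iterative algorithm, based on defective
coloring~\cite{Kuh09}, is needed to reach a conflict-free multicoloring. This
multicoloring is then applied to a family of hypergraphs obtained by ball
growing. We never ask for a unique center, and all of these steps disappear.

\lead{The Unconditional Route:}
Rozho\v{n} and Ghaffari~\cite{RG20} later computed a network decomposition in
polylogarithmic time without any oracle; see also~\cite{RHG23}. This makes
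every problem \PSLOCAL-hard, and it gives the simplest earlier proof of
hardness that we know. Their algorithm has three nested loops, over colors,
identifier bits, and growth steps. Its analysis maintains invariants on
separation, radius, and deleted nodes, by means of a growth argument and a
charging argument. We do not reprove their stronger, unconditional result.
Completeness needs much less: our reduction has one loop, maintains no
clusters, and is analyzed one node at a time.

\lead{Origin of the Ingredients:}
Cutting sets into blocks, repeatedly discarding the blue nodes, and inspecting
a range of consecutive radii all come from~\cite{GKM17}, as does the simulation
of \SLOCAL algorithms on a decomposition. Nested sets of centers, each hitting
every node's nearest members of the previous set, are familiar from distance
oracles~\cite{TZ05,RTZ05}. Shrinking sets of centers are also used for
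clustering in~\cite{RHG23,GGHIR23}. Separating clusters by leaving out the
boundary of a ball goes back at least to Linial and Saks~\cite{LS93}. Our
membership proof is the classic potential method~\cite{ES73,Rag88}; conditional
expectations were brought to the \SLOCAL model in~\cite{GHK18}. The step that
we have not seen elsewhere is to use a distance free of centers as the color of
a node, which removes the need to choose between competing centers. None of the
cited results is used as a black box.

\section{Computational Models and Reductions}

We use the definitions of~\cite{GKM17}. The network is a graph $G=(V,E)$ with
$n\ge2$ nodes that have unique identifiers. We write $\dist$ for distance in
$G$, and $G^t$ for the graph on $V$ that joins nodes at distance at most $t$.
All algorithms are deterministic. For readability, we let the nodes know $n$. A
polynomial upper bound suffices, as we explain at the end of
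Section~\ref{sec:hard}.

\lead{Distributed and Sequential Algorithms:}
In $r$ rounds of the \LOCAL model, a node can learn everything stored within
distance $r$ of it, and local computation is free. In an \SLOCAL algorithm with
\emph{locality} $t$, each node has a state, initially its input, and the nodes
take one turn each in an adversarial order. In its turn, a node reads its
$t$-hop neighborhood with the current states, and rewrites its own state, which
includes its output. The outputs must be correct for every order. \PSLOCAL is
the class of problems that have such an algorithm with $t\le\log^{O(1)}n$.

\lead{Reductions:}
A reduction to a problem $\mathcal P$ is a \LOCAL algorithm that may call an
oracle for $\mathcal P$ on \emph{overlay graphs}, whose nodes are hosted by
nodes of $G$. A call costs $r$ rounds if adjacent overlay nodes have hosts at
distance at most $r$. The problem $\mathcal P$ is \emph{\PSLOCAL-hard} if every
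problem in \PSLOCAL reduces to it at polylogarithmic cost. It is
\emph{\PSLOCAL-complete} if it also belongs to \PSLOCAL.

\section{Overview of the Hardness Proof}

To run a sequential algorithm in parallel, it is enough to partition $V$ into
few classes whose connected components have small diameter in $G$. We obtain
the classes from the following observation about an arbitrary set of centers.

\begin{quote}
\emph{Consider the nodes that have some center at distance less than $r$ and no
center at distance exactly $r$. A path of such nodes starts inside the sphere
of radius $r$ around a center, and it can never step onto that sphere. So it
stays inside.}
\end{quote}

It does not matter how many centers lie inside the sphere. Each node only has
to find an empty distance $r$, and in each phase it tries $k$ new values. If all
of them are occupied, then it has $k$ centers nearby, which is enough to form a
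splitting constraint. We keep the red centers and discard the blue ones. The
red ones ensure that the node still has a center nearby, and the blue ones
ensure that it cannot fail for long.

\section{Completeness of the Splitting Problems}

\noindent\textbf{Theorems~\ref{thm:weak} and~\ref{thm:lambda} (restated).}
\emph{For the stated ranges of $\delta$ and $\lambda$, weak local splitting and
$\lambda$-local splitting are \PSLOCAL-complete.}

\begin{proof}
Hardness is Lemma~\ref{lem:hard}. Membership is Lemma~\ref{lem:member}, where
for Theorem~\ref{thm:weak} we take $\eps=1/4$ and use
$d(u)>\delta/2\ge16\ln(2n)$.
\end{proof}

\subsection{Local Splitting is \texorpdfstring{\PSLOCAL}{P-SLOCAL}-Hard}
\label{sec:hard}

Both problems are used only through the following special case. A
\emph{$k$-splitter} receives a family of $k$-element subsets of $V$, called
\emph{blocks}, and colors $V$ red and blue so that every block contains both
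colors.

\begin{lemma}\label{lem:decomp}
Let $k\ge2$, $L=\lceil2k\ln n\rceil$, and $R=kL$. With $O(LR)$ rounds and $L$
calls to a $k$-splitter, one can partition $V$ into classes $V_1,\dots,V_R$
such that any two nodes in the same component of $G[V_r]$ have distance less
than $2R$ in $G$. In each call, a node submits at most $n/2$ blocks, all within
distance $R$ of itself.
\end{lemma}

\begin{proof}
We maintain sets of \emph{centers} $V=C_0\supseteq C_1\supseteq\dots\supseteq
C_L$. In phase $i=0,\dots,L-1$, every node $v$ that has not yet joined a class
does one of two things.
\begin{itemize}
\item \textbf{Join.} If for some $r\in\{ki+1,\dots,k(i+1)\}$ no node of $C_i$
is at distance exactly $r$ from $v$, then $v$ joins $V_r$ for the least such
$r$.
\item \textbf{Split.} Otherwise, $v$ lists the nodes of $C_i$ within distance
$R$, nearest first. It cuts the list into consecutive blocks of size $k$,
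ignoring a final remainder, and submits these blocks.
\end{itemize}
We then call the splitter on all blocks of this phase, and let $C_{i+1}$
consist of the red nodes of $C_i$. Apart from the call, a phase takes $O(R)$
rounds.

\lead{Every node joins a class.}
Let $m_i$ be the number of nodes of $C_i$ within distance $R$ of $v$. Suppose
that $v$ splits in phase $i$. Then it has a center at each of the $k$ distances
$ki+1,\dots,k(i+1)$, all of which are at most $R$. So $m_i\ge k$, and the first
block of $v$ lies within distance $k(i+1)$ of $v$. This block contains a red
node, hence
\begin{equation}\label{eq:red}
\dist(v,C_{i+1})\le k(i+1).
\end{equation}
Each of the $\lfloor m_i/k\rfloor\ge m_i/(2k)$ disjoint blocks of $v$ contains
a blue node, hence
\begin{equation}\label{eq:blue}
m_{i+1}\le\Big(1-\frac1{2k}\Big)m_i.
\end{equation}
If $v$ split in all $L$ phases, then \eqref{eq:red} would give $m_L\ge1$, while
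\eqref{eq:blue} would give $m_L<ne^{-L/(2k)}\le1$.

\lead{Components have small diameter.}
Suppose that $v$ joins $V_r$ in phase $i$. There is a center $w\in C_i$ with
$\dist(v,w)\le ki<r$: take $w=v$ if $i=0$, and otherwise apply \eqref{eq:red}
to phase $i-1$. Nodes join $V_r$ only in phase $i$, so no node of $V_r$ is at
distance exactly $r$ from $w$. The distance to $w$ changes by at most one along
an edge. Therefore the whole component of $v$ in $G[V_r]$ is at distance less
than $r\le R$ from $w$.
\end{proof}

What remains is the standard simulation of a sequential algorithm on such a
partition.

\begin{lemma}\label{lem:hard}
The problems of Theorems~\ref{thm:weak} and~\ref{thm:lambda} are \PSLOCAL-hard.
\end{lemma}

\begin{proof}
We first implement the splitter. Each node of the network hosts one variable,
which represents it, and one constraint for each block that it submits,
adjacent to the variables of that block. It adds isolated variables until it
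hosts exactly $n$ overlay nodes, and names these by its identifier and an
index. The overlay has $n^2$ nodes, every constraint has degree $k$, and a call
costs $R$ rounds. For weak splitting, take $k=\lfloor\delta(n^2)\rfloor$. For
$\lambda$-local splitting, take
$k=\lceil\max\{\delta(n^2),1/\lambda(n^2)\}\rceil$. In both cases $k$ is
polylogarithmic, the overlay is a legal instance, and any solution puts both
colors into every block.

Now let $\mathcal A$ be an \SLOCAL algorithm with locality
$1\le t\le\log^{O(1)}n$. Apply Lemma~\ref{lem:decomp} to $G^t$, at cost
$O(tLR)$, and call the components of each $G^t[V_r]$ \emph{clusters}. Measured
in $G$, a cluster has diameter less than $2Rt$, and distinct clusters of the
same class are more than $t$ apart.

Process the classes $V_1,\dots,V_R$ in turn. Each node of the current class
collects its $(2R+1)t$-hop neighborhood with the current states. This reveals
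its cluster and everything within distance $t$ of the cluster. The node runs
$\mathcal A$ on the cluster in order of identifiers and adopts its own
resulting state. No cluster reads a state written by another cluster of the
same class. The outputs are thus those of $\mathcal A$ when the nodes are
ordered by class and then by identifier, and so they are correct. The total
cost is $O(tR^2)=O(tk^4\log^2n)$.
\end{proof}

\lead{Remark (Knowledge of $n$):}
If the nodes know only a bound $N$ with $n\le N\le n^{O(1)}$, they use $N$ to
set $L$, $t$, and the padding. The overlay then has $nN$ nodes. The block size
that suits this number may be unknown, but it is at most a known
$K\le\log^{O(1)}N$. We run the loop of Lemma~\ref{lem:decomp} separately for
each $k=2,\dots,K$, and a node quits a run if $\dist(v,C_i)>ki$ at the start of
a phase $i$. For a wrong $k$, the oracle may return arbitrary colors; an
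algorithm standing in for it is stopped at its time bound. The quitting rule
keeps the diameter argument valid in every run. For the right $k$, no node
quits, by~\eqref{eq:red}, and every node joins a class. Each node adopts the
pair $(k,r)$ from the first run in which it joins. This gives polylogarithmically
many classes whose components have polylogarithmic diameter, and the
simulation proceeds as before.

\subsection{Local Splitting Belongs to \texorpdfstring{\PSLOCAL}{P-SLOCAL}}

\begin{lemma}\label{lem:member}
For every $0<\eps\le1/2$, there is an \SLOCAL algorithm with locality $2$ that
colors the variables of an $n$-node bipartite graph so that every constraint
$u$ with $d(u)\ge\eps^{-2}\ln(2n)$ has at least $(1/2-\eps)d(u)$ neighbors of
each color.
\end{lemma}

\begin{proof}
Let $a_u$ and $b_u$ count the neighbors of $u$ that have so far been colored
red and blue, and put
\[
\Phi=\sum_{u\in U}\Big((1-\eps)^{a_u}(1+\eps)^{b_u}
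                      +(1+\eps)^{a_u}(1-\eps)^{b_u}\Big).
\]
Initially $\Phi\le2n$. In its turn, a variable takes a color that minimizes
$\Phi$. Only the terms of its neighbors change, so locality $2$ suffices. The
two possible new values of $\Phi$ average to the old one, so $\Phi$ never
increases.

At the end, each term is therefore at most $2n$. Take the logarithm of the
first term of $u$ and use $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. This gives
\[
\eps(b_u-a_u)-\eps^2d(u)\le\ln(2n)\le\eps^2d(u).
\]
Since $a_u+b_u=d(u)$, we get $a_u\ge(1/2-\eps)d(u)$. The second term gives the
same bound for $b_u$.
\end{proof}

\end{document}
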